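# Stretched membranes beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnsson and Hwang showed that a stretched membrane of small tension $\sqrt g$ is canonically equivalent to a string-like theory order by order in $g$, and left convergence open. We construct an exact equivalence for bosonic and supersymmetric membranes with analytic data. It holds over times of order $g^{-1/2}$ and has a convergent power series. Over these times we also solve the bosonic membrane up to an error $O(\sqrt g)$: each cross-section is a free closed string of frozen shape, carried by an elastic string whose tension is half its energy density. Our phase space includes a longitudinal mode that was absent from their lightcone treatment. This mode is unstable around every long uniform tube, with a universal rate. As a consequence, the time scale $g^{-1/2}$ is optimal, and no equivalence can preserve the total momentum.

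## 1. Introduction

No gauge is known that linearizes the equations of the relativistic membrane. Much of what we know about it comes from the lightcone gauge and its matrix regularization [5, 6]. Limits in which the continuum theory reduces to strings are therefore valuable.

Björnsson and Hwang found such a limit in [1]. The membrane has tension $\sqrt g\ll1$ and is stretched to length $2\pi/\sqrt g$, so that it forms a long thin tube. Its Hamiltonian is $H_0+gH_1$, where the "string-like" part $H_0$ describes one free string for each cross-section. In [2] they removed the perturbation by canonical transformations at every finite order, for both the bosonic membrane and the supermembrane. They later extended this to the BRST charge [3] and to $p$-branes [4]. All of these results are formal power series, and convergence is listed in [2] as an open problem.

On the analytic side, local well-posedness of the membrane equations is known [7, 8], and a long-time result with a small parameter in the nonlinearity is given in [9]. These works do not treat the stretched limit, where the string oscillations have order one and must be followed through many periods.

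We will establish the following for closed membranes.

* For analytic data, the solution exists for times $|\tau|\le c/\sqrt g$, and its expansion in the tension converges throughout this interval.
* On the same interval, the bosonic solution is given by explicitly modulated string solutions, with error $O(\sqrt g)$.
* There is an exact canonical transformation to the string-like theory, valid for times up to $c/\sqrt g$ from a reference surface in phase space. Its power series converges for times up to $c|g|^{-1/3}$. It needs no assumption on the transverse momentum, and it extends to the supermembrane.
* Every long uniform tube is unstable. A wave of small wave number $k$ grows at the rate $k/\sqrt2$ in the rest frame, whatever the shape of the cross-section.

The main step is a choice of lapse for which all cross-sections keep exactly the same oscillation frequency. Every other term in the equations is then small.

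The other ingredients are borrowed. The use of a variable conjugate to the Hamiltonian comes from [2]. The slow equations are of Whitham type [10], and such equations have been justified for analytic data in Schrödinger systems [11, 12]. Their relation to Floquet spectra is studied for other equations in [13]. We use Carter's description of elastic strings [14]. An imaginary sound speed signals a long-wave instability for black strings as well [15].

Section two sets up the phase space. Section three solves the bosonic equations, and section four constructs the canonical transformation. Section five treats the supermembrane, section six the instability, and section seven quantization. We conclude in section eight. Appendix A contains the analytic lemma that we use.

## 2. The basic formalism and previous results

The world-volume coordinates are $(\tau,\sigma,y)$, with $\sigma$ and $y$ of period $2\pi$. A prime denotes $\partial_\sigma$, and $\langle\cdot\rangle$ is the mean over $\sigma$. The operator $\partial_\sigma^{-1}$ acts on the non-zero modes and gives a function of zero mean. Boldface vectors have $D\ge4$ components, with
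$$\mathbf a\cdot\mathbf b=a^+b^-+a^-b^++a^Ib^I+a^{D-2}b^{D-2},\qquad I=1,\dots,D-3 .$$
The tension is $\epsilon=\sqrt g$, and the constraints are
$$\phi_0=\tfrac12\left[\mathbf P^2+g\left(\mathbf X'^2\mathbf X_y^2-(\mathbf X'\cdot\mathbf X_y)^2\right)\right],\qquad \phi_1=\mathbf P\cdot\mathbf X',\qquad \phi_2=\mathbf P\cdot\mathbf X_y . \tag{2.1}$$
The membrane winds once around $X^{D-2}$, which has period $2\pi/\epsilon$. We use the gauge
$$X^+=t,\qquad X^{D-2}=y/\epsilon,\qquad P^+=\rho(y)>0 . \tag{2.2}$$

Write $X,P$ for the transverse fields $X^I,P^I$. Solving $\phi_1=\phi_2=0$ gives
$$X^-=x(y)-\rho^{-1}\partial_\sigma^{-1}(P\cdot X'),\qquad P^{D-2}=-\epsilon B,\qquad B=P\cdot X_y+\rho X^-_y , \tag{2.3}$$
together with level matching, $\langle P\cdot X'\rangle=0$. Let $\mathcal C$ be the set of real analytic $u=(X,P,x,\rho)$ that obey level matching. The residual gauge transformations are $y$-dependent shifts of $\sigma$. The symplectic form and Hamiltonian are
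$$\Omega=\int d\sigma\,dy\,(dP\wedge dX+d\rho\wedge dx),\qquad H_g=H_0+gH_1, \tag{2.4}$$
$$H_0=\int \frac{d\sigma\, dy}{2\rho}\,(P^2+X'^2),\qquad H_1=\int\frac{d\sigma\, dy}{2\rho}\left[B^2+X'^2X_y^2-(X'\cdot X_y)^2\right]. \tag{2.5}$$

The lightcone Hamiltonian of [2] is obtained by putting $\rho=1$ and $x_y=0$. The function $f(\xi^2)$ that is set to zero there is $\rho x_y$. These conditions are more than a gauge choice. The momentum $P^+$ carried between two planes of constant $X^{D-2}$ is gauge invariant, and (2.5) gives $\rho_t=g\langle B\rangle_y$. We therefore keep the canonical pair $(x,\rho)$, and the instability in section six depends on it.

The flow $\varphi_0^t$ of $H_0$ is explicit. Put
$$p=\langle P\rangle,\qquad E=\tfrac12\langle P^2+X'^2\rangle-\tfrac12p^2,\qquad H_0=2\pi\int dy\,\frac{E+p^2/2}{\rho}. \tag{2.6}$$
At each $y$, the argument of $P\pm X'$ is shifted to $\sigma\pm t/\rho$, while $\langle X\rangle$ and $x$ move with constant velocities.

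Fix $r,M>0$. Let $\mathcal D\subset\mathcal C$ consist of the data such that:

* $P,X',X_y,x_y,\rho$ are holomorphic and bounded by $M$ for $|\mathrm{Im}\,\sigma|,|\mathrm{Im}\,y|<r$;
* $\mathrm{Re}\,\rho\ge1/M$ on this strip, and $E\ge1/M$ for real $y$.

The oscillations need not be small, cusps are allowed, and the constant parts of $X$ and $x$ are unrestricted. Below, the constants $c$, $C$ and those in $O(\cdot)$ depend only on $r,M,D$. We shrink strips a finite number of times without comment.

## 3. The bosonic membrane

We now solve the equations over times of order $1/\epsilon$. A point of $\mathcal D$ gives covariant data at $\tau=0$ through (2.1)–(2.3) with $t=0$. We evolve these data in a different gauge. Define
$$\mathbf v=\epsilon\mathbf X_y,\quad w=\sqrt{\mathbf v^2},\quad \mathbf e=\mathbf v/w,\quad b=\mathbf X'\cdot\mathbf e,\quad \mathbf A=w\mathbf X'-b\mathbf v,\quad \mathbf a_\pm=\mathbf P\pm\mathbf A . \tag{3.1}$$
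Then $\mathbf X'=\mathbf A/w+b\mathbf e$, and the constraints read $\mathbf a_\pm^2=0$ and $\mathbf a_\pm\cdot\mathbf e=0$.

Choose the multiplier of $\phi_0$ to be $1/w$, and those of $\phi_1,\phi_2$ to be zero. Hamilton's equations become
$$\mathbf X_\tau=\mathbf P/w,\qquad \mathbf P_\tau=\mathbf A'+\epsilon\,\mathbf S_y,\qquad \mathbf S=\frac{\mathbf A^2}{w^2}\,\mathbf e-\frac bw\,\mathbf A . \tag{3.2}$$
Both the time derivative and the $\sigma$-derivative of $\mathbf v$ carry a factor $\epsilon$:
$$\mathbf v_\tau=\epsilon\,(\mathbf P/w)_y,\qquad \mathbf v'=\epsilon\,(\mathbf A/w+b\mathbf e)_y . \tag{3.3}$$
Differentiating the definitions of $b$ and $\mathbf A$, and using $\mathbf P\cdot\mathbf e=0$, gives
$$b_\tau=-\frac{\mathbf P\cdot\mathbf e'}{w}+\mathbf X'\cdot\mathbf e_\tau,\qquad \mathbf A_\tau-\mathbf P'=-\frac{w'}{w}\mathbf P+w_\tau\mathbf X'-b_\tau\mathbf v-b\,\mathbf v_\tau . \tag{3.4}$$
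Every term on the right contains $\mathbf v_\tau$ or $\mathbf v'$. Substituting (3.3), we obtain a closed system for $U=(\mathbf a_+,\mathbf a_-,b,\mathbf v)$:
$$(\partial_\tau\mp\partial_\sigma)\,\mathbf a_\pm=\epsilon\mathbf F_\pm,\qquad b_\tau=\epsilon F_b,\qquad \mathbf v_\tau=\epsilon\mathbf F_v . \tag{3.5}$$
The $F$'s are linear in $U_y$. Their coefficients do not depend on $\epsilon$, and they are holomorphic in $U$ where $\mathrm{Re}\,\mathbf v^2>0$. Initially $\mathbf v$ is within $O(\epsilon)$ of the unit vector along $X^{D-2}$.

Part (i) of the lemma in appendix A now gives a bounded solution of (3.5) for $|\epsilon\tau|\le c$. It is holomorphic in $\epsilon$, and in $\tau,\sigma,y$ on strips of fixed width.

We must check that this is a membrane. In the variables $(\mathbf X',\mathbf v,\mathbf P)$, the system (3.2) has Cauchy–Kovalevskaya form, so it has an analytic solution near $\tau=0$. That solution preserves the first-class constraints and hence solves (3.5). By uniqueness it agrees with ours. Define $\mathbf X$ by integrating $\mathbf P/w$. The constraints and the relations (3.1), (3.2) hold near $\tau=0$, and by analyticity they hold on the whole interval. We have shown:

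> **Result 1.** Let $u\in\mathcal D$, $T\ge1$ and $|g|T^2\le c$. The membrane equations have an analytic solution for $|\tau|\le T$, with $U$ uniformly bounded. The expansion of $U$ in $\epsilon$ converges there, and its $k$'th term is bounded by $C(C|\epsilon|T)^k$.

Next we determine this solution to leading order, for $\epsilon>0$. Let $s=\epsilon\tau$. By part (ii) of the lemma,
$$\mathbf a_\pm=\bar{\mathbf a}_\pm(s,\sigma\pm\tau,y)+O(\epsilon),\qquad (b,\mathbf v)=(\bar b,\bar{\mathbf v})(s,\sigma,y)+O(\epsilon). \tag{3.6}$$
The barred fields are independent of $\epsilon$. They solve the equations obtained by averaging the $F$'s over one period along the characteristics of (3.5).

The exact solution obeys the constraints, as well as $\mathbf v'=O(\epsilon)$ and $\langle\mathbf A/w+b\mathbf e\rangle=0$. Let $\epsilon\to0$ at fixed $s$, and drop the bars. We find
$$\mathbf v'=0,\qquad \mathbf a_\pm^2=\mathbf a_\pm\cdot\mathbf e=0,\qquad \langle b\rangle=0,\qquad \langle\mathbf a_+\rangle=\langle\mathbf a_-\rangle\equiv\mathbf p . \tag{3.7}$$

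It suffices to compute the part of $\mathbf F_\pm$ orthogonal to $\mathbf e$, which we denote by $\perp$. From (3.3),
$$w_\tau=-\epsilon\,\mathbf P\cdot\mathbf e_y/w,\qquad w'=\epsilon\,(b_y-\mathbf A\cdot\mathbf e_y/w).$$
Equations (3.2) and (3.4) then give
$$\epsilon^{-1}(\mathbf P_\tau-\mathbf A')^\perp=\frac{\mathbf A^2\mathbf e_y}{w^2}-\Big(\frac{b\mathbf A}{w}\Big)_y^\perp,\qquad \epsilon^{-1}(\mathbf A_\tau-\mathbf P')^\perp=\frac{\mathbf P(\mathbf A\cdot\mathbf e_y)-\mathbf A(\mathbf P\cdot\mathbf e_y)}{w^2}-\Big(\frac{b\mathbf P}{w}\Big)_y^\perp .$$
Since $\mathbf A^2=-\frac12\mathbf a_+\cdot\mathbf a_-$, these combine into
$$\mathbf F_\pm^\perp=\frac{\mathbf a_\mp(\mathbf a_\pm\cdot\mathbf e_y)-\mathbf a_\pm(\mathbf a_\mp\cdot\mathbf e_y)-(\mathbf a_+\cdot\mathbf a_-)\,\mathbf e_y}{2w^2}\mp\Big(\frac{b\,\mathbf a_\pm}{w}\Big)_y^\perp . \tag{3.8}$$

Averaging along $\sigma\pm\tau=\text{const}$ replaces $\mathbf a_\mp$ by $\mathbf p$, and $b$ by zero. Both chiralities therefore satisfy the same *linear* equation,
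$$\mathbf a_s^\perp=\frac{\mathbf p\,(\mathbf a\cdot\mathbf e_y)-\mathbf a\,(\mathbf p\cdot\mathbf e_y)-(\mathbf a\cdot\mathbf p)\,\mathbf e_y}{2w^2}. \tag{3.9}$$

The average of (3.3) is $\mathbf v_s=(\mathbf p/w)_y$. Hence there is a centre line $\mathbf z(s,y)$ with $\mathbf z_y=\mathbf v$ and $\mathbf z_s=\mathbf p/w$. Put $m^2=-\mathbf p^2$, which initially equals $2E$. The $\sigma$-mean of (3.9) is $\mathbf p_s^\perp=m^2\mathbf e_y/2w^2$. The remaining component is $\mathbf e\cdot\mathbf p_s=-\mathbf p\cdot\mathbf e_s=(m^2/2w^2)_y$. Thus
$$\mathbf z_s=\frac{\mathbf p}{w},\qquad \mathbf p_s=\Big(\frac{m^2}{2w^2}\,\mathbf e\Big)_y,\qquad w=|\mathbf z_y|,\quad\mathbf e=\mathbf z_y/w . \tag{3.10}$$
It follows that $m_s/m=w_s/2w=-\mathbf p\cdot\mathbf e_y/2w^2$. In particular $m^2/w$ is conserved, and $m$ stays positive.

It remains to solve (3.9). Let $\mathbf n_j$, $j=1,\dots,D-2$, be an orthonormal frame normal to $\mathbf p$ and $\mathbf e$. Transport it in $s$ so that $\partial_s\mathbf n_j$ lies in the span of $\mathbf p$ and $\mathbf e$. Then
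$$\mathbf a\cdot\partial_s\mathbf n_j=\frac{(\mathbf a\cdot\mathbf p)(\mathbf n_j\cdot\mathbf p_s)}{m^2}=\frac{(\mathbf a\cdot\mathbf p)(\mathbf n_j\cdot\mathbf e_y)}{2w^2}.$$
Together with (3.9) and (3.10), this gives
$$(\mathbf a\cdot\mathbf n_j)_s=\frac{m_s}{m}\,\mathbf a\cdot\mathbf n_j,\qquad (\mathbf a\cdot\mathbf p)_s=\frac{2m_s}{m}\,\mathbf a\cdot\mathbf p .$$
So the components of $\mathbf a/m$ in the frame $(\mathbf p/m,\mathbf n_j)$ are constant.

> **Result 2.** For $u\in\mathcal D$, small $\epsilon>0$ and $|\tau|\le c/\epsilon$,
> $$\mathbf a_\pm=c^0_\pm(\sigma\pm\tau,y)\,\mathbf p+m\sum_jc^j_\pm(\sigma\pm\tau,y)\,\mathbf n_j+O(\epsilon),\qquad \mathbf v=\mathbf z_y+O(\epsilon). \tag{3.11}$$
> Here $\mathbf z,\mathbf p,m,\mathbf n_j$ are evaluated at $(\epsilon\tau,y)$ and are determined by (3.10). The functions $c_\pm$ are fixed by the initial data.

Each cross-section thus performs its original free string motion, rescaled and parallel transported. Its size is proportional to $m/w\propto w^{-1/2}$.

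Proper time along the centre line is proportional to $(m/w)\,ds$. Hence (3.10) describes an elastic string with energy density $m/w$ and tension $m/2w$, in a common normalization. By the standard formulas [14], the squared speeds of its transverse and longitudinal waves are $+\frac12$ and $-\frac12$. We confirm the negative value for the full membrane in section six.

## 4. The canonical transformation

We first return to the gauge (2.2), which gives the flow $\varphi_g^t$ of $H_g$. We then use this flow to build the transformation.

Equation (3.2) says that the two-form
$$\mathbf J=\mathbf P\,d\sigma\wedge dy+\mathbf A\,d\tau\wedge dy-\epsilon\,\mathbf S\,d\tau\wedge d\sigma$$
is closed. Where $\mathbf A^2\ne0$, it is a constant multiple of the Hodge dual of $d\mathbf X$, and so is independent of the parametrization. This set is dense by analyticity, because the mean of $\mathbf A^2$ over a period is $m^2/2+O(\epsilon)$. The pull-back of $\mathbf J$ to any other slice is therefore the momentum density on that slice.

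Let $\epsilon>0$ and $|\epsilon\tau|\le c$. By part (i) of the lemma, the Jacobian matrix of $(X^+,\sigma,X^{D-2})$ with respect to $(\tau,\sigma,y/\epsilon)$ is $\mathrm{diag}(\rho,1,1)+O(c+\epsilon)$. Thus $X^{D-2}$ increases with $y$. At fixed $\sigma$ and $X^{D-2}$, the coordinate $X^+$ increases with $\tau$ at a rate bounded from below.

It follows that the slice $X^+=t$ exists for $|t|\le c'/\epsilon$, with coordinates $\sigma$ and $Y=\epsilon X^{D-2}$. On it, $J^+=\varrho\,d\sigma\wedge dY$ with $\varrho=\rho+O(c+\epsilon)>0$. The change of variable
$$\sigma\to\sigma+\partial_\sigma^{-1}\big(\varrho/\langle\varrho\rangle-1\big) \tag{4.1}$$
makes $P^+$ independent of $\sigma$. We obtain a point $\varphi_g^t(u)\in\mathcal C$. Since we have only changed gauge, this is the flow of $H_g$ up to a residual shift of $\sigma$.

In [2], the variable conjugate to the Hamiltonian is built from a transverse position, which requires non-zero transverse momentum. We use the boost
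$$\beta_\lambda:(x,\rho)\mapsto(x/\lambda,\lambda\rho),\qquad\text{generated by}\qquad \mathcal J=\int d\sigma\,dy\,\rho x .$$
By (2.3) and (2.5), $H_g\circ\beta_\lambda=H_g/\lambda$ for every $g$. Hence $d\mathcal J/dt=-H_g$, and $K=-\mathcal J/H_g$ obeys $dK/dt=1$. Define
$$u_*=\varphi_g^{-K}(u),\qquad \lambda=\frac{H_0(u_*)}{H_g(u_*)},\qquad \Phi_g(u)=\varphi_0^{K}\,\beta_\lambda(u_*). \tag{4.2}$$
The point $u_*$ lies on the surface $\Sigma=\{\mathcal J=0\}$. Also $H_0(\Phi_g u)=H_0(u_*)/\lambda=H_g(u)$.

To see that $\Phi_g$ is canonical, use $(K,u_*)$ as coordinates. Hamilton's equations give $\Omega=\Omega|_\Sigma+dH_g\wedge dK$, and likewise for the free flow with $H_0$. So it is enough to show that $u_*\mapsto\beta_{\lambda(u_*)}u_*$ preserves $\Omega|_\Sigma$. This map changes the potential $\int(P\cdot dX-x\,d\rho)$ by $-\mathcal J\,d\log\lambda$, which vanishes on $\Sigma$.

The map is injective modulo gauge. Indeed, the free flow recovers $K$ and $\beta_\lambda u_*$ from $\Phi_g(u)$. The boost-invariant ratio $H_0/H_g$ then recovers $\lambda$, and $u_*$ determines the analytic world-volume.

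We now prove convergence in $g$. Let $T\ge1$, $|\mathrm{Re}\,t|\le CT$, and let $\mathrm{Im}\,t$ be small. The covariant data and equations are invariant under $\epsilon\to-\epsilon$ combined with
$$(\mathbf P,\mathbf X',\mathbf v)\to(\mathcal R\mathbf P,\mathcal R\mathbf X',-\mathcal R\mathbf v),$$
where $\mathcal R$ reflects $X^{D-2}$. For $\alpha\neq D-2$, the quantities $P^\alpha$, $A^\alpha$, $w$ and $v^{D-2}$ are therefore even in $\epsilon$, while $S^\alpha$ and $P^{D-2}$ are odd.

All of them are bounded for $|\epsilon|\le c/T$. By Schwarz's lemma, the even ones differ from their values at $\epsilon=0$ by $O(gT^2)$, and the odd ones are $O(\epsilon T)$. Integrating $\mathbf X_\tau=\mathbf P/w$ gives
$$X^\alpha=X^\alpha|_{g=0}+O(gT^3),\qquad X^+|_{g=0}=\rho\tau,\qquad Y=y+O(gT^2),\qquad Y_\tau=O(gT). \tag{4.3}$$

Introduce $\tilde\tau=\rho(y)\tau-t$ and $\eta=Ty$. For a small fixed $r_1$, the region $|\tilde\tau|,|\mathrm{Im}\,\sigma|,|\mathrm{Im}\,\eta|<r_1$ lies in the domain of holomorphy. There the map
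$$(\tilde\tau,\sigma,\eta)\mapsto(X^+-t,\sigma,TY)$$
differs from the identity by $O(gT^3)$. If $|g|T^3\le c$, Cauchy estimates and the contraction principle give a holomorphic inverse on a smaller region.

On the slice $X^+=t$ we then have $\tau_\sigma=O(gT^3)$ and $\tau_Y=O(T)$. By (4.3), $dy=(1+O(gT^2))\,dY+O(gT^2)\,d\sigma$. Substituting in $\mathbf J$, and using $A^+=O(gT^2)$, gives $\varrho=\rho(Y)+O(gT^2)$. So (4.1) is also holomorphically invertible, and
$$\varphi_g^t(u)=\varphi_0^t(u)+O(gT^3),\qquad\text{with error }O(gT^2)\text{ in the component }\rho . \tag{4.4}$$
This holds on strips of width $c$ in $\sigma$ and $c/T$ in $y$, and the left side is holomorphic in $g$ and $t$.

Now take $T=1+|\mathcal J|/H_0(u)$ and $t=-K$, so that $\mathrm{Im}\,t=O(gT)$. The $y$-derivatives of the free solution are $O(T)$. Those of the remainder in (4.4) are $O(gT^4)=O(T)$ by Cauchy's estimate. Hence $H_1(u_*)=O(T^2)$. Energy conservation extends to complex $g$ by analyticity, so $\lambda=1+O(gT^2)$.

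Finally, $\varphi_0^K$ shifts $\sigma$ by $\pm K/(\lambda\rho_*)$, where $\rho_*$ is the $\rho$-component of $u_*$. The imaginary part of this shift is $O(T|\mathrm{Im}\,y|)+O(gT^3)$, which stays inside the strip. Every step in (4.2) is therefore holomorphic in $g$.

> **Result 3.** Let $u\in\mathcal D$ and $T=1+|\mathcal J|/H_0(u)$. For $0<g\le cT^{-2}$, equation (4.2) defines an exact canonical transformation with $H_0\circ\Phi_g=H_0+gH_1$. It is injective modulo gauge, and $\Phi_0$ is the identity. Its Taylor series in $g$ converges for $|g|\le cT^{-3}$.

The Taylor coefficients solve the order-by-order problem posed in [2], on the full phase space and with the integration constants fixed on $\Sigma$. We make no claim about the convergence of the particular generators chosen in [2].

The map $\Phi_g$ preserves the transverse momenta and angular momenta, since both flows and the boost do. It multiplies the total $P^+$ by $\lambda$.

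## 5. The supermembrane

We next extend Results 1 and 3 to the $D=11$ supermembrane [16]. The fields take values in a Grassmann algebra with finitely many generators. We assume that their bodies lie in $\mathcal D$ and that the other components are bounded in the same analytic norm. Constants may now depend on the number of generators.

Replace $\partial_i\mathbf X$ by $\mathbf\Pi_i=\partial_i\mathbf X-i\bar\theta\,\mathbf\Gamma\,\partial_i\theta$ in (2.1) and (3.1), and use the same multipliers. Equations (3.2)–(3.4) then hold up to terms bilinear in $\partial\theta$. These come from the Wess–Zumino term and from $d\mathbf\Pi\neq0$. In (3.3) they carry a factor $\epsilon$. Their precise coefficients will not matter.

Let a hat denote contraction with the gamma matrices. With $\gamma_i=\hat\Pi_i$ and a suitable orientation, the fermionic field equation is $\sqrt{-h}\,\gamma^i\partial_i\theta=\frac12\varepsilon^{ijk}\gamma_{ij}\partial_k\theta$. Define
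$$\Xi=\tfrac12[\hat\Pi_\sigma,\hat v],\qquad \Delta=\epsilon\,\hat\Pi_\sigma\partial_y-\hat v\,\partial_\sigma .$$
In our gauge the equation becomes
$$\hat P\theta_\tau-\hat A\theta'-\epsilon\hat S\theta_y+\Xi\theta_\tau+\hat P\Delta\theta/w=0 .$$
The Clifford relations give $\Xi\Delta=-w(\hat A\partial_\sigma+\epsilon\hat S\partial_y)$. The equation therefore factorizes as $(\hat P+\Xi)(\theta_\tau+\Delta\theta/w)=0$. The kernel of the first factor is the kappa symmetry, which we fix by taking
$$\theta_\tau=\hat e\,\theta'-\frac{\epsilon}{w}\,\hat\Pi_\sigma\theta_y . \tag{5.1}$$

Put $\Gamma_*=\Gamma^{D-2}$ and $R=1+\hat e\,\Gamma_*$. Then $\hat eR=R\Gamma_*$, and $R$ is invertible because $R(1+\Gamma_*\hat e)=2+2e^{D-2}$.

Given $T\ge1$, multiply each Grassmann generator by $\delta=(c/T)^{1/2}$. This automorphism maps solutions to solutions, and it makes the odd data $O(\delta)$. Write $\theta=\delta R\psi$.

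All bilinear terms are now $O(\delta^2)$. Moreover $R_\tau$ and $R'$ carry a factor $\epsilon$ by (3.3), so (5.1) reads $\psi_\tau=\Gamma_*\psi'+O(\epsilon)$. For $|\epsilon|\le c/T$, the unknown $\mathcal U=(U,\psi)$ thus satisfies
$$\mathcal U_\tau=L\,\mathcal U+\frac cT\,F(\mathcal U,\mathcal U',\mathcal U_y). \tag{5.2}$$
Here $L$ is diagonal, with entries $0$ and $\pm\partial_\sigma$. The function $F$ is holomorphic in its arguments and in $\epsilon$, with uniform bounds.

Adding $\mathcal U'$ and $\mathcal U_y$ as unknowns makes (5.2) quasilinear, and the lemma gives a solution for $|\tau|\le T$. It is a supermembrane by the continuation argument of section three. Undoing the automorphism multiplies each Grassmann component by a fixed power of $\delta^{-1}$, which does not affect holomorphy.

We must also restore the gauge (2.2), together with $\Gamma^+\theta=0$. The body is treated as in section four. Suppose the gauge conditions hold below Grassmann degree $k$. Then gauge transformations with parameters of degree $k$ impose them in degree $k$, because the linear equations for the parameters involve only the body:

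* $X^+$ is corrected by $\phi_0$, since $P^+\ne0$.
* $Y$ is then corrected by $\phi_2$.
* The non-zero modes of $P^+$ are corrected by $\phi_1$, using $\partial_\sigma^{-1}$.
* $\Gamma^+\theta$ is corrected by the kappa transformation $(\hat P-\Xi)\Gamma^+\kappa$, since $\Gamma^+(\hat P-\Xi)\Gamma^+=2P^+\Gamma^+$ on a slice of constant $X^+$.

The process ends after finitely many steps. Each step uses finitely many derivatives and preserves holomorphy in $\epsilon$.

With canonically normalized fermions, the lightcone Hamiltonian is $H_0+\epsilon H_{1/2}+gH_1$, and each term scales as $1/\lambda$ under $\beta_\lambda$. The construction (4.2) and the proof that it is canonical therefore carry over. The nilpotent parts of $K$ and $\lambda$ enter through finite Taylor expansions.

> **Result 4.** The existence and convergence statements of Results 1 and 3 hold for the supermembrane, with $\sqrt g$ as expansion parameter. The bounds on the nilpotent components may contain additional powers of $T$.

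## 6. The instability

We now show that the time scale above cannot be extended, and that the change of $P^+$ in (4.2) cannot be avoided.

Consider a uniform tube, that is, a $y$-independent analytic solution with $E>0$. Its cross-section is an arbitrary closed string solution. By Lorentz transformations we may take $\rho=1$ and $p=0$. The solution then has period $2\pi$ in $t$, up to a translation of $x$.

Perturb it by $f(t,\sigma)\cos ny$, where $f=(\delta X,\delta P,\delta x,\delta\rho)$. Let $k=\sqrt g\,n$, the wave number along $X^{D-2}$. Since $B$ vanishes on the background, (2.5) shows that the quadratic Hamiltonian is the free one plus $\frac12k^2Q_t(f,f)$, where
$$Q_t(f,f)=\big\langle Z^2+X'^2\,\delta X^2-(X'\cdot\delta X)^2\big\rangle,\qquad Z=P\cdot\delta X+\delta X^- . \tag{6.1}$$

We work in $H^1\times L^2\times\mathbb R^2$, with a small exponential weight on the Fourier modes in $\sigma$. By (2.3), the Hamiltonian vector field of $Q_t$ is a bounded operator on this space. The evolution over one period is therefore
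$$\mathsf M=\mathsf M_0+k^2\mathsf M_1(k^2),$$
with $\mathsf M_1$ bounded and entire in $k^2$.

At $k=0$ the Hamiltonian is $(E+p^2/2)/\rho$, a function of the commuting quantities $I_a=(p^I,E,\rho)$. Let $e_a$ be their Hamiltonian vector fields. These shift $X^I$, the phase of the oscillation, and $x$, respectively. Then
$$\mathsf M_0=1+\mathsf e\,\ell,\qquad \mathsf e\,\mathsf c=\sum_a\mathsf c_ae_a,\qquad \ell=2\pi\,\mathsf H\,\delta I,\qquad \ell\,\mathsf e=0, \tag{6.2}$$
where $\mathsf H$ is the Hessian of $(E+p^2/2)/\rho$.

For general $k$ we have $\frac{d}{dt}\delta I_a(f)=-k^2Q_t(e_a,f)$. Hence
$$\ell\,\mathsf M_1(0)\,\mathsf e=-(2\pi)^2\,\mathsf H\,\bar Q, \tag{6.3}$$
where $\bar Q_{ab}$ is the time average of $Q_t(e_a,e_b)$.

To compute $\bar Q$, put $\alpha=P+X'$ and $\tilde\alpha=P-X'$. Averages over $(t,\sigma)$ factorize between these two fields. Both have zero mean, and level matching gives $\langle\alpha^2\rangle=\langle\tilde\alpha^2\rangle=2E$.

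Take $f=q^Ie_I+\vartheta e_E+\chi e_\rho$. Then
$$\delta X=q+\vartheta P,\qquad \delta X^-=\chi+\vartheta\left[E-\tfrac12(P^2+X'^2)\right],\qquad Z=P\cdot q+\chi+\vartheta\left(E+\tfrac12\alpha\cdot\tilde\alpha\right).$$
The terms in $\bar Q$ are as follows.

* The terms quadratic in $q$ give $Eq^2$, because $P^IP^J$ and $X'^IX'^J$ have equal averages.
* The terms linear in $q$ are proportional to the averages of $P$ and of $\alpha\tilde\alpha^2+\tilde\alpha\alpha^2$, which vanish.
* For the rest, use $\frac14(\alpha\cdot\tilde\alpha)^2+X'^2P^2-(X'\cdot P)^2=\frac14\alpha^2\tilde\alpha^2$, which has average $E^2$.

We obtain
$$\bar Q=Eq^2+(\chi+E\vartheta)^2+E^2\vartheta^2 . \tag{6.4}$$
On the transverse block, $\mathsf H\bar Q$ is $E$ times the identity. On the $(E,\rho)$ block,
$$\mathsf H\bar Q=\begin{pmatrix}0&-1\\-1&2E\end{pmatrix}\begin{pmatrix}2E^2&E\\E&1\end{pmatrix}=\begin{pmatrix}-E&-1\\0&E\end{pmatrix}. \tag{6.5}$$
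Thus $-E$ is a simple eigenvalue. It would be absent if the pair $(x,\rho)$ were dropped.

Now look for an eigenvalue $\mu=1+k\nu$ of $\mathsf M$, with eigenvector $f=(1-k\mathsf M_1/\nu)^{-1}\mathsf e\,\mathsf c$. Since $\ell\,\mathsf e=0$, the eigenvalue equation reduces to the finite-dimensional problem
$$\nu^2\mathsf c=\ell\,\mathsf M_1\,(1-k\mathsf M_1/\nu)^{-1}\mathsf e\,\mathsf c . \tag{6.6}$$
By (6.3) and (6.5), its determinant has the simple root $\nu=2\pi\sqrt E$ at $k=0$. The implicit function theorem continues this to a real root for small $k$.

The mode is physical. The gauge vector $(X',P',0,0)$ lies in the kernel of $Q_t$, so the linearized level-matching constraint is conserved. It must then vanish on a mode with $\mu\ne1$. The gauge vector itself has multiplier one, so $f$ is not pure gauge.

> **Result 5.** For every uniform tube with $E>0$ there is a $k_0>0$ such that each wave number $0<k<k_0$ has a growing mode, with Floquet multiplier
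> $$\mu=1+2\pi\sqrt E\,k+O(k^2).$$

The proper time of the tube is $\sqrt{2E}\,t$. The rest-frame growth rate is therefore $k/\sqrt2+O(k^2)$, in agreement with the independent derivation from (3.10). The result also applies to the supermembrane, for which $\theta=0$ is an invariant sector.

There are two consequences. First, fix a small $k$ and let $g\to0$. The perturbation has norm $O(e^{rn})$ on a strip of width $r$, and it grows like $\exp[(\sqrt E+O(k))\sqrt g\,nt]$. At $t=2r/\sqrt{Eg}$, the linearized flow has amplified it by a factor $e^{c/\sqrt g}$ relative to that norm. Uniform estimates for analytic data thus cannot be extended beyond times of order $g^{-1/2}$. In any fixed Sobolev norm they fail already at times of order $\log(1/g)$.

Second, suppose that $\sqrt g<k_0$ and that a canonical map $\Psi$ near the tube preserves both the Hamiltonian and the total $P^+$. That is, modulo gauge, it intertwines $\varphi_g^t$ with $\varphi_0^t$ and commutes with translations of $x$.

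Let $f$ be the growing mode, and choose a tangent vector $\tilde f$ with $\Omega(f,\tilde f)\ne0$. Evolve $d\Psi f$ with the free flow for time $2\pi j$, and return to the base point by a translation and a shift of $\sigma$. Its symplectic product with $d\Psi\tilde f$ is then $\mu^j\,\Omega(f,\tilde f)$. But the explicit flow of section two shows that a smooth free perturbation grows at most linearly in $L^2$. This is a contradiction.

> **Result 6.** Near a sufficiently long uniform tube, no canonical equivalence with the string-like theory preserves the total momentum. In particular, none is Poincaré covariant.

## 7. Quantization

The construction (4.2) has an exact quantum counterpart, provided a quantum Hamiltonian is given. Let
$$H=\mathcal A/p^+\qquad\text{on}\qquad L^2(\mathbb R_+,dp^+/p^+)\otimes\mathcal K .$$
Assume that $\mathcal A=\frac12(p_I^2+\text{mass}^2)$ is self-adjoint and non-negative on the separable space $\mathcal K$, with trivial kernel. These conditions hold for the superstring, and for the supersymmetric matrix model with $p^+$ treated as continuous.

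In a spectral representation of $\mathcal A$, define $(V_{\mathcal A}f)(p^+,a)=f(ap^+,a)$. This operator is unitary, and $V_{\mathcal A}HV_{\mathcal A}^{-1}=1/p^+$. Any two such theories, after identifying their spaces $\mathcal K$, are therefore related exactly by $V_{\mathcal A_0}^{-1}V_{\mathcal A_1}$. This is an instance of the uniqueness of the positive representation of the $ax+b$ group [17].

Nothing here depends on the dimension or on the mass spectra. So unitary equivalence of lightcone Hamiltonians does not by itself determine either one. In particular, it is compatible with the continuous spectrum found in [6], and it does not establish the discrete spectrum proposed in [2].

## 8. Conclusions

The classical equivalence of stretched membranes to string-like theories can be made exact, and it has a convergent expansion. For the bosonic membrane, equations (3.10) and (3.11) say what the motion is over the longest times on which uniform control is possible. The cross-sections are free strings, but they exchange momentum through an elastic centre line that is unstable to long waves.

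Several questions remain. We have treated only closed membranes, and we have not computed the fermionic corrections to (3.11). The instability is proved at the linear level, and its nonlinear outcome is unknown. We have also not constructed a continuum quantum theory, so its full Lorentz invariance is still open.

## Appendix A. Existence and averaging for analytic data

Let $\mathcal B_r$ be the space of bounded, periodic, holomorphic functions on $|\mathrm{Im}\,\sigma|,|\mathrm{Im}\,y|<r$, with the supremum norm. Let $L$ be diagonal with entries $0,\pm\partial_\sigma$. For real $\tau$, the operator $e^{\tau L}$ is an isometry of $\mathcal B_r$ with period $2\pi$. Consider
$$U_\tau=LU+\gamma F(U,\partial U),\qquad U(0)\in\mathcal B_r .$$
Here $F$ is affine in $\partial U=(U',U_y)$. Its coefficients are holomorphic and bounded on a fixed neighbourhood of the values of all $e^{\tau L}U(0)$. Put $G(\tau,W)=e^{-\tau L}F(e^{\tau L}W,\partial e^{\tau L}W)$, and let $\bar G$ be its mean over $\tau$.

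> **Lemma.** (i) There is a $c>0$ such that a unique solution exists for $|\gamma\tau|\le c$, with $U=e^{\tau L}U(0)+O(\gamma\tau)$ on a smaller strip. It is holomorphic in $\gamma$ and in any parameters on which $F$ and $U(0)$ depend holomorphically. It extends boundedly to a strip of fixed width in $\tau$.
>
> (ii) Suppose $\gamma=\epsilon>0$, $F$ is independent of $\epsilon$, and $U(0)=U_0+O(\epsilon)$. Then $U=e^{\tau L}\bar W(\epsilon\tau)+O(\epsilon)$ for $|\epsilon\tau|\le c$, where $\bar W_s=\bar G(\bar W)$ and $\bar W(0)=U_0$.

We use Nishida's theorem [18]. Suppose that $\mathcal G(s,W)$ maps the ball $\|W\|_{r_2}<R_0$ continuously into $\mathcal B_{r_1}$ for all $r_1<r_2\le r$, and that
$$\|\mathcal G(s,W)-\mathcal G(s,\tilde W)\|_{r_1}\le\frac{C\|W-\tilde W\|_{r_2}}{r_2-r_1},\qquad \|\mathcal G(s,0)\|_{r_1}\le\frac{C}{r-r_1}. \tag{A.1}$$
Then $W_s=\mathcal G(s,W)$ with $W(0)=0$ has a unique solution with $\|W\|_{r_1}<R_0$ for $|s|<a(r-r_1)$. The constant $a$ depends only on $C,R_0,r$, and the successive approximations converge uniformly on smaller domains.

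For (i), set $W=e^{-\tau L}U$, so that $W_\tau=\gamma G(\tau,W)$. Cauchy's estimate gives (A.1) for the equation satisfied by $W-U(0)$ in the time $s=|\gamma|\tau$, uniformly in $\gamma$. This gives existence, and integrating the equation gives the bound. The successive approximations are holomorphic in the parameters, and so is their limit. The ordinary Cauchy–Kovalevskaya theorem, applied at each real $\tau$, gives the extension to complex times.

For (ii), $\bar G$ also satisfies (A.1), so $\bar W$ exists. The function $\tilde G(\tau,W)=\int_0^\tau(G-\bar G)\,d\tau'$, with $W$ held fixed, is periodic in $\tau$. Integration by parts gives
$$\epsilon\int_0^\tau(G-\bar G)(\tau',W(\tau'))\,d\tau'=\epsilon\,\tilde G(\tau,W(\tau))-\epsilon\int_0^\tau D_W\tilde G\;W_{\tau'}\,d\tau'=O(\epsilon)$$
on a smaller strip, for $|\epsilon\tau|\le c$. Thus $d=W-\bar W$ satisfies
$$\|d(s)\|_{r_1}\le C\epsilon+\frac{C}{r_2-r_1}\left|\int_0^s\|d(s')\|_{r_2}\,ds'\right| .$$
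Iterate this $j$ times, dividing a fixed loss of width $r_0$ into $j$ equal steps. The $j$'th term is at most $C\epsilon\,(Cj|s|/r_0)^j/j!\le C\epsilon\,(3C|s|/r_0)^j$. For small $|s|$ the series converges and the remainder tends to zero. Hence $d=O(\epsilon)$, which proves the lemma.
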